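# Deeper spotlight searches for continuous gravitational waves from radiometer candidates with a restarting Viterbi tracker

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a method for following up sub-threshold candidates from the all-sky all-frequency (ASAF) radiometer analysis, and bound its performance analytically. The method evaluates the $\mathcal F$-statistic on blocks lasting 4 to 34 days and tracks the frequency and three of its derivatives from block to block. It needs no orbital templates. We adopt the signal populations and data volume of the published LIGO O4a follow-up, in an idealized Gaussian-noise model. With false alarm probability below 5% per candidate, the method detects at least 95% of isolated neutron stars at sensitivity depth $75\,\mathrm{Hz}^{-1/2}$, and at least 95% of long-period ($>1$ yr) binaries at depth $52\,\mathrm{Hz}^{-1/2}$, for every candidate. The published depths are 32.6–56.7 and 22.9–46.6, respectively. We also obtain guarantees for orbital periods down to three months. We estimate the cost at roughly a hundred times that of the published search. No detector data or simulations are used, so these results describe a search design and are not observational upper limits.

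## I. Introduction

A spinning neutron star with a lasting asymmetry emits continuous gravitational waves (CWs). These signals are weak enough that months of data must be combined to find them. The attainable sensitivity depends on how long the phase can be followed, and an unknown companion shortens this time considerably.

The ASAF radiometer analysis [1] assumes no phase model, which makes its sub-threshold candidates natural targets for deeper searches. Knee *et al.* [2] introduced a hidden Markov model (HMM) follow-up of these candidates, and Knee, Riles and Sun [3] applied it to 562 candidates in LIGO O4a data. They found no signal. In terms of the sensitivity depth $\mathcal D=\sqrt{S_\mathrm n}/h_0$, which we quote in $\mathrm{Hz}^{-1/2}$, they reached 95% efficiency at $\mathcal D=32.6$–$56.7$ for isolated stars and $22.9$–$46.6$ for binaries with periods above one year. Their tracker uses one-day segments and can move by one frequency bin per segment.

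To our knowledge, Ref. [3] is the deepest follow-up of these candidates. Other work on binaries covers different populations. Singh and Papa [4], building on Ref. [5], recast an isolated-star search and reached a depth near 50, at 90% confidence, for circular orbits that isolated templates can absorb. Reference [6] searches the whole sky with orbital templates and 900 s segments, and Ref. [7] addresses highly eccentric wide orbits.

Here we construct a follow-up with guaranteed depths of 75 and 52 for the two populations of Ref. [3], under the model of Sec. III. We use much longer coherent blocks, so that each hidden state has hundreds of plausible successors. Allowing paths to restart makes almost all of these transitions unnecessary to examine, and the same calculation gives the detection threshold.

Several ingredients are established. HMM tracking of CWs is due to Suvorova *et al.* [8], with spin-down and phase added to the state in Refs. [9, 10]. Chains of polynomial-phase segments appear in chirplet searches [11, 12]. The restart rule is that of Page [13] and of Smith and Waterman [14], and pruning by likelihood goes back to sequential decoding [15]. Kumar and Zackay [16] prune polynomial-phase templates in pulsar searches. We also use randomly offset grids [17] and a final coherent stage [18]. Our contribution is the tracker assembled from these ideas and its explicit guarantees for eccentric orbits.

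Sections II and III specify the signals and the data model. Section IV describes the tracker and derives its properties, Sec. V evaluates them for O4a, and Sec. VI concludes.

## II. Candidates

A candidate consists of a band of width $\Delta f=1/32$ Hz centered on $f_0\le1726$ Hz and a sky pixel of area $4\pi/3072$. Let $T=237$ d, $K=\Delta f/2$ and $\Omega=2\pi/\mathrm{yr}$. Measuring barycentric time $t$ from the middle of the run, we write the signal frequency as

$$f(t)=f+\dot f t+g(t),\qquad |f-f_0|\le K,\qquad |\dot f|\le \Delta f/T. \tag{1}$$

Here $g$ is the first-order orbital Doppler shift, which vanishes for isolated stars. The polarization angle $\psi$ and $\chi=\cos\iota$ are uniformly distributed.

For an orbit with period $P_\mathrm b$, eccentricity $e$ and projected semi-major axis $a_\mathrm p$, define

$$K_\mathrm b=\frac{2\pi f a_\mathrm p}{P_\mathrm b}\sqrt{\frac{1+e}{1-e}}. \tag{2}$$

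The binary population of Ref. [3] has $K_\mathrm b\le K$. Its periods are log-uniform on $[1,10^3]$ yr and its eccentricities are log-uniform on $[10^{-7},0.95]$. The axis $a_\mathrm p$ is log-uniform from 10 ls up to the smaller of $10^5$ ls and the value giving $K_\mathrm b=K$.

We say that a signal belongs to *class* $x$ if, at all times,

$$|g^{(m)}(t)|\le K(x\Omega)^m,\qquad m=0,\dots,4. \tag{3}$$

Appendix A shows that a Keplerian orbit with $K_\mathrm b\le K$ belongs to every class $x\ge x_\mathrm{orb}$, where

$$x_\mathrm{orb}=\Big(\frac{K_\mathrm b}{K}\Big)^{1/4}\frac{R(e)}{P_\mathrm b/\mathrm{yr}},\qquad R^4=\frac{1+25e+105e^2+105e^3}{(1+e)^2(1-e)^6}. \tag{4}$$

It also shows that, for $x=\tfrac14,\tfrac12,1,2,4$ respectively, the population satisfies

$$\Pr(x_\mathrm{orb}>x)\le 19.4\%,\ 10.4\%,\ 3.75\%,\ 1.85\%,\ 1.02\%. \tag{5}$$

## III. Dataset

We use the data volume of Ref. [3], $T_\mathrm{data}=(7338+7622)\times1800$ s, and make three standard idealizations.

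1. The noise is Gaussian. For fixed templates, the values of $2\mathcal F$ [19] on disjoint intervals are independent $\chi^2_4$ variables, noncentral if a signal is present.
2. Signal power is spread uniformly in time, and Hanford and Livingston have equal weight. As in the phase-metric approximation [20], a template with phase error $\epsilon$ on an interval of length $L$ has noncentrality at least $\rho^2(L/T)|\langle e^{i\epsilon}\rangle|^2$. Here $\rho$ is the optimal signal-to-noise ratio of the whole run, and the average is over time and detectors.
3. An offset $\Delta\mathbf n$ from the demodulated sky position adds $2\pi f_0\Delta\mathbf n\cdot\mathbf r(t)/c$ to the phase. In this term $\mathbf r$ is a circular annual orbit with $v/c=9.94\times10^{-5}$, plus a fast part. Along any direction the fast part has root-mean-square (rms) light travel time at most 0.0165 s. This covers the Earth's rotation (0.0118 s) and its lunar reflex motion (0.0111 s) in quadrature.

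The false alarm and workload bounds need only the first assumption. Appendix B shows that, at every sky position,

$$\rho^2\ge\rho_0^2\,(1+0.3s+6.6\chi^2),\qquad \rho_0=\frac{0.2\sqrt{T_\mathrm{data}}}{\mathcal D}=\frac{1037.8}{\mathcal D}, \tag{6}$$

where $s=\sin^22\psi$.

## IV. Methods

We run one tracker for each class and each point of a sky grid. This section treats a general configuration.

### A. Follow-up pipeline

Divide the run into $N$ blocks of half-length $\tau=T/2N$ and centers $t_j$. In block $j$ let $u=(t-t_j)/\tau$, and let $p_n=\sqrt{2n+1}\,P_n$ be the Legendre polynomials normalized to unit mean square. A *state* $\mathbf a=(a_1,\dots,a_4)$ labels the template with phase $2\pi f_0t+\sum_na_np_n(u)$.

The states lie on a rectangular lattice with steps $\delta_n$. Each block's lattice is given an independent, uniformly random offset. All probabilities below include these offsets. A state scores

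$$\ell=\tfrac67\mathcal F-2\ln7. \tag{7}$$

For consecutive states $\mathbf a$ and $\mathbf a'$, the $m$th phase derivative jumps at the boundary by

$$z_m=\sum_n\big[a_n'\,p_n^{(m)}(-1)-a_n\,p_n^{(m)}(1)\big],\qquad m=1,\dots,4. \tag{8}$$

Write $J_{mn}=p_n^{(m)}(1)$, so that $p_n^{(m)}(-1)=(-1)^{m+n}J_{mn}$. The squared entries are

$$(J_{mn}^2)=\begin{pmatrix}3&45&252&900\\0&45&1575&18225\\0&0&1575&99225\\0&0&0&99225\end{pmatrix}, \tag{9}$$

and $\det J=1.4525\times10^5$. Given widths $\sigma_m$, the transition weight is

$$w=\det J\prod_{m=1}^4\frac{\delta_m\,e^{-z_m^2/2\sigma_m^2}}{\sqrt{2\pi}\,\sigma_m}. \tag{10}$$

Equivalently,

$$-\ln w=H-2+\sum_m\frac{z_m^2}{2\sigma_m^2},\qquad H=2+\ln\frac{4\pi^2\prod\sigma_m}{\det J\prod\delta_m}. \tag{11}$$

A *path* is a sequence of states in consecutive blocks, and it may start and end anywhere. Its score is $\sum\ell+\sum\ln w$. The best score ending at each state obeys

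$$\mathcal L_j(\mathbf a')=\ell_j(\mathbf a')+\max\Big\{0,\ \max_{\mathbf a}\big[\mathcal L_{j-1}(\mathbf a)+\ln w\big]\Big\}. \tag{12}$$

A transition matters only if the square bracket is positive. We therefore propagate each state only into the ellipsoid where this holds, which is usually empty. This leaves every $\mathcal L_j$ unchanged.

### B. Parameter grids

**Sky.** We use a hexagonal grid with covering radius $\theta=f_\mathrm s/\max(f_0,400\ \mathrm{Hz})$, where $f_\mathrm s$ is a design parameter. The pixel perimeter is below 0.35 rad. Averaging over grid placements in the tangent plane shows that

$$N_\mathrm{sky}\le1+\frac{4.091\times10^{-3}+0.35\,\theta}{2.598\,\theta^2} \tag{13}$$

points suffice. We round this up by at least 1% to allow for curvature. At the nearest sky point, the annual motion leaves a sinusoidal frequency residual of amplitude at most $kK$, for any $k\ge f_\mathrm sv/(cK)$.

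**Coefficient ranges.** Let $\phi$ be the signal phase at that sky point, excluding $2\pi f_0t$ and the fast term. Set $\Theta=2\pi K\tau=1.00515\times10^6/N$ and $\omega=\Omega\tau=2.0385/N$. By Eqs. (1) and (3), $|\mathrm d^n\phi/\mathrm du^n|\le M_n$, where

$$M_2=\Theta\big[1/N+(x+k)\omega\big],\qquad M_n=\Theta\,(x^{n-1}+k)\,\omega^{n-1}\quad(n=3,4,5). \tag{14}$$

Rodrigues' formula gives $\langle\phi p_n\rangle$ as $\gamma_n=\sqrt{2n+1}/(2n+1)!!$ times the mean of $\mathrm d^n\phi/\mathrm du^n$ with weight $(1-u^2)^n$. Hence $|\langle\phi p_n\rangle|\le\gamma_nM_n$. The same holds for $n=1$ with

$$M_1=\Theta\,(2+k+2|t_j|/T). \tag{15}$$

For isolated stars, $x=0$ and the leading 2 in Eq. (15) becomes 1.

We keep the lattice points within half a step of these ranges. The expected total number of states is

$$\mathcal N=N_\mathrm{sky}\,N\prod_{n=1}^4\Big(1+\frac{2\gamma_nM_n}{\delta_n}\Big), \tag{16}$$

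where $2|t_j|/T$ is replaced by its mean, which is at most $1/2$.

**The signal path.** Rounding $\langle\phi p_n\rangle$ in every block defines a path through the whole run. Its rounding errors are independent and uniform on $[-\delta_n/2,\delta_n/2]$. They give a mean-square phase error with expectation

$$\mu_0=\sum_n\delta_n^2/12. \tag{17}$$

The rest of the phase error is not random. It consists of the fast term and the part of $\phi$ above degree four. Chebyshev interpolation bounds the rms of the latter by $M_5/(2^4\,5!)$, so this remainder has rms

$$r\le2\pi f_\mathrm s\,(0.0165\ \mathrm s)+M_5/1920. \tag{18}$$

**Transition widths.** Let $E$ be $\phi$ minus its projection onto quartics in one block. We claim that

$$|E^{(m)}(\pm1)|\le c_mM_5,\qquad c_m=\frac{P_5^{(m)}(1)}{945}=\Big(\frac1{63},\frac19,\frac49,1\Big). \tag{19}$$

Since $E$ is orthogonal to all quartics, it has at least five zeros in $(-1,1)$. By Rolle's theorem, $E^{(m)}$ has $5-m$ zeros $u_i$ there. The interpolation remainder formula gives

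$$E^{(m)}(1)=\frac{\phi^{(5)}(\xi)}{(5-m)!}\prod_i(1-u_i)$$

for some $\xi$, and this is nonnegative whenever $\phi^{(5)}\ge0$. Apply this to $M_5u^5/120\pm\phi$, noting that $u^5/120$ has residual $P_5/945$. Equation (19) follows at $u=1$, and at $u=-1$ by reflection.

On the signal path, $z_m$ is therefore a constant of size at most $2c_mM_5$ plus a centered rounding term. The rounding terms have covariance

$$C_{mm'}=\tfrac16\sum_nJ_{mn}J_{m'n}\delta_n^2 \tag{20}$$

when $m+m'$ is even, and zero otherwise. We choose

$$\sigma_m^2=C_{mm}+4c_m^2M_5^2,\qquad\text{and define}\qquad\zeta=\tfrac14\sum_m C_{mm}/\sigma_m^2. \tag{21}$$

Any upper bound may be used for $M_5$ here.

### C. Significance

In noise, $\Pr(\mathcal F>F)=(1+F)e^{-F}$. Equation (7) then gives

$$\mathbb E\,e^{\ell}=1,\qquad \Pr(\ell>t)\le0.061\,e^{-t}\quad\text{for all }t. \tag{22}$$

The inequality holds because $(1+F)e^{-F/7}/49$ peaks at $F=6$, with value below 0.061.

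The weight $w$ is a probability density in $\mathbf a'$ times the volume of a lattice cell. Its sum over the next block's states therefore has mean at most one over that block's offset.

Fix a first and a last block. Condition on everything except the noise in the last block and apply Eq. (22). Then average over the offsets and the remaining noise, working backward. The expected number of paths between these blocks with score at least $V$ is at most $0.061e^{-V}$ times the expected number of starting states. The state counts are symmetric about the middle of the run, so summing over both ends gives

$$p_\mathrm{fa}\le0.061\,\frac{N+1}2\,\mathcal N e^{-V}. \tag{23}$$

This holds however strongly the templates within a block are correlated.

A transition is examined only when a path's score plus $\ln w$ is positive. The same argument gives

$$\mathbb E[\text{transitions examined}]\le0.061\,\frac{N-1}2\,\mathcal N. \tag{24}$$

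This does not depend on the number of successors of a state. It remains valid if we retain all surviving paths, rather than only the best one into each state.

### D. Sensitivity

#### 1. A single signal

Let $\mu$ be the mean-square phase error on the signal path, and let $\lambda$ be its total noncentrality. Assumption 2, the Cauchy–Schwarz inequality and $\cos\epsilon\ge1-\epsilon^2/2$ give $\sqrt\lambda\ge\rho(1-\mu/2)$. Given the offsets,

$$\sum_j2\mathcal F_j=(\sqrt\lambda+Z)^2+W, \tag{25}$$

with independent $Z\sim N(0,1)$ and $W\sim\chi^2_{4N-1}$.

Let $Q=\sum z_m^2/\sigma_m^2$, summed over all $N-1$ boundaries, and let $Q_0=4(N-1)$. Choose $y>0$ with

$$y^2\ge\tfrac73\big[V+2N\ln7+(N-1)H\big]-(4N-1). \tag{26}$$

If the signal path scores less than $V$, then

$$(\sqrt\lambda+Z)^2<y^2+(4N-1-W)+\tfrac76(Q-Q_0).$$

Using $\sqrt{y^2+t}\le y+t/2y$, this implies

$$Z<y-\rho+\frac{4N-1-W}{2y}-\frac{7Q_0}{12y}+Y,\qquad Y=\frac{\rho\mu}2+\frac{7Q}{12y}. \tag{27}$$

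We average over $Z$, $W$ and the offsets in turn. The normal distribution function obeys $\Phi(t)\le e^{t-0.65}$, since the log-concave function $\Phi(t)e^{-t}$ has maximum 0.516. The $\chi^2$ moment generating function gives

$$\mathbb E\,e^{(4N-1-W)/2y}\le e^{(4N-1)/4y^2}. \tag{28}$$

For the offsets, write $Y=\|G\boldsymbol\xi+\mathbf d\|^2$, where $\boldsymbol\xi$ lists the rounding errors scaled to unit variance. Each component satisfies $\mathbb Ee^{t\xi}\le e^{t^2/2}$. Introducing a standard Gaussian vector $\mathbf g$, as in Ref. [21], we have

$$\mathbb Ee^Y=\mathbb E\,e^{\sqrt2\,\mathbf g\cdot(G\boldsymbol\xi+\mathbf d)}\le\frac{\exp[\mathbf d^{\mathsf T}(I-2GG^{\mathsf T})^{-1}\mathbf d]}{\sqrt{\det(I-2GG^{\mathsf T})}}. \tag{29}$$

If $2\|G\|^2\le\eta<1$, it follows that

$$\ln\mathbb Ee^Y\le a\,\mathrm{tr}\,GG^{\mathsf T}+b\|\mathbf d\|^2,\qquad a=\frac{-\ln(1-\eta)}\eta,\quad b=\frac1{1-\eta}. \tag{30}$$

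From Sec. IV B,

$$\mathrm{tr}\,GG^{\mathsf T}=\frac{\rho\mu_0}2+\frac{7\zeta Q_0}{12y},\qquad \|\mathbf d\|^2\le\frac{\rho r^2}2+\frac{7(1-\zeta)Q_0}{12y}.$$

In both configurations below, $\max\delta_n=0.7$ and the matrix $C_{mm'}/\sigma_m\sigma_{m'}$ has largest eigenvalue below 1.5. Each block meets at most two boundaries. It is therefore sufficient that

$$\eta\ge\frac{0.49\,\rho}{12N}+\frac{3.5}{y}. \tag{31}$$

Combining the three averages bounds the miss probability by $e^{-\kappa(\rho-\rho_*)}$, for any $\kappa>0$ and $\rho_*$ with

$$\kappa\le1-\tfrac12(a\mu_0+br^2), \tag{32}$$

$$\kappa\rho_*\ge y-0.65+\frac{4N-1}{4y^2}+\frac{7(N-1)}{3y}\big[a\zeta+b(1-\zeta)-1\big]. \tag{33}$$

We impose Eq. (31) up to $\rho=\rho_*+9$. Our grids always have $\mu<2$, so the event (27) shrinks as $\rho$ grows further. For $\kappa\ge0.92$ we obtain, for all $\rho$,

$$p_\mathrm{miss}\le\min\{1,e^{-\kappa(\rho-\rho_*)}\}+3\times10^{-4}. \tag{34}$$

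#### 2. Averaging over orientation

Let $\bar p$ be the orientation average of the first term in Eq. (34). That term equals $\Pr(\rho<\rho_*+X/\kappa)$ for a unit exponential variable $X$. By Eq. (6), this event requires

$$6.6\,\rho_0^2\chi^2<(\rho_*+X/\kappa)^2-\rho_0^2(1+0.3s). \tag{35}$$

If $\rho_*^2\ge1.3\rho_0^2$, the right side is nonnegative. Since $|\chi|$ is uniform on $[0,1]$ and $\mathbb Es=1/2$, Jensen's inequality gives

$$\bar p\le\left[\frac{(\rho_*+1/\kappa)^2+1/\kappa^2-1.15\rho_0^2}{6.6\,\rho_0^2}\right]^{1/2}. \tag{36}$$

If instead $\rho_*\le\rho_0$, put $\rho_s=\rho_0(1+0.14s)\le\rho_0\sqrt{1+0.3s}$. Equation (35) requires $\rho_*+X/\kappa>\rho_s$, which has probability $e^{-\kappa(\rho_s-\rho_*)}$. Given this, the excess is again distributed as $X/\kappa$. Jensen's inequality then bounds the conditional probability of Eq. (35) by $\sqrt{(\kappa\rho_s+1)/3.3}\,/\kappa\rho_0$. Using $\kappa\rho_s+1\le(\kappa\rho_0+1)e^{0.14s}$ and averaging over $\psi$, we find

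$$\bar p\le e^{-\kappa(\rho_0-\rho_*)}\,\frac{\sqrt{(\kappa\rho_0+1)/3.3}}{\kappa\rho_0}\,e^{-\nu}I_0(\nu), \tag{37}$$

where $\nu=0.07\kappa\rho_0-0.035$ and $I_0$ is the modified Bessel function.

## V. Results

### A. Binary sources

We use the five trackers in Table I. They share the settings

$$\boldsymbol\delta=(0.7,0.7,0.3,0.08),\qquad f_\mathrm s=1.7\ \mathrm{Hz},\qquad k=0.011.$$

Equations (13) and (14) give $N_\mathrm{sky}\le1800$ and $M_5\le5.5$. With $M_5=5.5$, Eqs. (20) and (21) give

$$C_{mm}=(8.66,46.74,129.5,105.8),\qquad \sigma_m^2=(8.69,48.23,153.4,226.8),$$

together with $C_{13}=19.53$ and $C_{24}=45.36$. The largest normalized eigenvalue is 1.46. The remaining constants are $H=6.48$, $\zeta=0.819$, $\mu_0=0.0897$ and $r\le0.18$.

**Table I.** Binary trackers. State counts are upper bounds valid for all $f_0\le1726$ Hz. The column $\bar p$ is evaluated at $\mathcal D=52$. The last column is a depth at which every fixed signal in the class has efficiency at least 95%, averaged over orientation.

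| $x$ | $N$ | Block [d] | $M_5$ | $\mathcal N/10^{16}$ | $y$ | $\rho_*$ | $\bar p$ [%] | Class depth |
|---|---|---|---|---|---|---|---|---|
| 1/4 | 9 | 26.3 | 4.38 | 1.64 | 16.24 | 17.4 | 0.52 | 58 |
| 1/2 | 12 | 19.8 | 5.13 | 2.65 | 18.01 | 19.4 | 3.3 | 53 |
| 1 | 20 | 11.9 | 5.48 | 1.17 | 22.05 | 24.0 | 25.7 | 43 |
| 2 | 35 | 6.8 | 5.29 | 0.42 | 28.09 | 30.8 | 46.2 | 33 |
| 4 | 61 | 3.9 | 5.26 | 0.17 | 36.26 | 40.0 | 68.5 | 25 |

We declare an outlier when any path reaches $V=41.1$. Summing Eq. (23) over the five trackers gives

$$p_\mathrm{fa}\le0.061\times5.06\times10^{17}\times e^{-41.1}<0.044. \tag{38}$$

Equation (26) holds with $y^2=81.8+20.21N$. Equation (31) holds in every row with $\eta=0.34$, for which $a=1.222$ and $b=1.515$. Equations (32) and (33) then allow $\kappa=0.92$ and the listed values of $\rho_*$.

At $\mathcal D=52$ we may take $\rho_0=19.95$. Equation (37) gives the first two entries of $\bar p$, and Eq. (36) gives the other three. We assign each orbit to the smallest class containing it, and count all orbits with $x_\mathrm{orb}>4$ as missed. Summation by parts with Eq. (5) bounds the missed percentage of the population by

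$$\begin{aligned}0.52&+2.78(0.194)+22.4(0.104)+20.5(0.0375)\\&+22.3(0.0185)+31.5(0.0102)+0.03<4.93.\end{aligned} \tag{39}$$

The binary population is therefore detected with efficiency above 95% at depth 52. The class depths in Table I follow from Eqs. (34) and (37).

### B. Isolated sources and secondary follow-up

For isolated stars we use a sixth tracker to select templates for a fully coherent stage.

**Coherent bank.** Take $f_\mathrm s=0.17$ Hz and $k=0.0011$, so that $N_\mathrm{sky}\le1.66\times10^5$. At each sky point the smooth frequency residual lies in the span of $1$, $t$, $\cos\Omega t$ and $\sin\Omega t$. Orthonormalize these over the run, in that order. The residuals of the last two functions have rms 0.458 and 0.169, so the four coordinates range over intervals of length at most

$$0.0313\ \mathrm{Hz},\qquad0.0181\ \mathrm{Hz},\qquad0.916\,kK,\qquad0.338\,kK.$$

We round the allowed signals onto a cubic lattice of step $1/(8T)$. The resulting bank has fewer than $6.3\times10^{24}$ members over all sky points. Its members obey Eqs. (14) and (15), because the margin in $k$ exceeds the rounding.

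The nearest member has rms frequency error at most $1/(8T)$. On an interval of length $L$, Wirtinger's inequality bounds the rms phase error about its mean by $2L$ times the rms frequency error. This gives 0.25 rad for the whole run and $0.25/N$ rad over the blocks. Including the fast term, the coherent rms error is below 0.3 rad.

We declare an outlier if a member has $2\mathcal F>133$ on the whole run. Whichever members are evaluated, the false alarm probability is at most

$$6.3\times10^{24}\times67.5\,e^{-66.5}<0.0057. \tag{40}$$

Together with Eq. (38), the total is below 5% per candidate.

**Selection.** The tracker has $N=7$ and $\boldsymbol\delta=(0.7,0.7,0.2,0.03)$. These give $\mathcal N\le2.9\times10^{16}$, $M_5\le1.14$ and

$$\sigma_m^2=(5.74,16.97,26.41,20.08),\qquad H=5.045,\qquad\zeta>0.92,\qquad\mu_0=0.0851.$$

The normalized eigenvalue is again below 1.5. Each bank member defines a path by rounding. We evaluate the member only if some portion of its path scores at least $V=21$.

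Dropping any initial piece whose score, including the next transition, is nonpositive cannot lower that portion's score. The surviving paths counted in Eq. (24) therefore identify every selected member. The members consistent with a surviving path are specified by linear inequalities.

In noise, a single block reaches 21 only if $\mathcal F>29.04$, which has probability below $7.4\times10^{-12}$. Each transition costs at least $H-2>3.04$. By Eq. (22), all longer portions together contribute less than $1.5\times10^{-11}$. A member is thus selected with probability below $7\times10^{-11}$, and fewer than $5\times10^{14}$ are evaluated on average.

**Efficiency.** Apply Sec. IV D to the path of the member nearest the signal. The bank adds $0.25/7$ to Eq. (18), and $r^2<0.006$. With $y=12.50$ and $\eta=0.42$, valid up to $\rho=22.25$, we obtain $\kappa=0.939$ and $\rho_*=13.07$.

For the coherent stage, use the same argument with one block, $y^2=133-3$ and a fixed mismatch $\mu\le0.09$. It bounds the miss probability by $e^{-0.955(\rho-11.27)}$. The sum of the two miss probabilities satisfies Eq. (34) with $\kappa=0.939$ and $\rho_*=13.25$.

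At $\mathcal D=75$ we may take $\rho_0=13.83$, and Eq. (37) gives $\bar p<4.7\%$. The efficiency is therefore above 95%.

### C. Sensitivity estimates

Table II compares these guarantees with the injection results of Ref. [3]. Our depths hold at the least favorable declination and at every candidate frequency.

**Table II.** Sensitivity depth at 95% efficiency and 5% false alarm probability per candidate. All orbits satisfy $K_\mathrm b\le K$.

| Signals | Ref. [3], measured | This work, guaranteed in the model | Strain improvement |
|---|---|---|---|
| Isolated population | 32.6–56.7 | 75 | 1.3–2.3 |
| Binary population | 22.9–46.6 | 52 | 1.1–2.3 |
| Each circular orbit, $P_\mathrm b\ge1$ yr | not given | 43 | |
| Each circular orbit, $P_\mathrm b\ge6$ months | not given | 33 | |
| Each circular orbit, $P_\mathrm b\ge3$ months | not given | 25 | |

The smallest amplitudes reported in Ref. [3] are $6.3\times10^{-26}$ for isolated stars, at 373.8 Hz, and $8.2\times10^{-26}$ for binaries. Since no reported depth exceeds 56.7, the 373.8 Hz candidate has $\sqrt{S_\mathrm n}\le3.6\times10^{-24}\,\mathrm{Hz}^{-1/2}$. At that noise level our depths correspond to

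$$h_0^{95\%}\approx4.8\times10^{-26}\ \text{(isolated)},\qquad h_0^{95\%}\approx6.9\times10^{-26}\ \text{(binary)}. \tag{41}$$

## VI. Conclusions

We have constructed an ASAF follow-up whose guaranteed depths, 75 for isolated stars and 52 for long-period binaries, exceed the best values reported for any of the 562 candidates. It also covers orbital periods four times shorter. The binary trackers use only Eq. (3), so their guarantees apply equally to several companions or to smooth intrinsic frequency variations.

The comparison has three limits.

- We compare a bound in an idealized model with a measurement in real data. Gaps, unequal detector weights and spectral lines will change the achieved depth. The binary gain at the best published candidate is only 12%, so it is the most exposed to these effects. Vetoes would still be needed, and our false alarm probability, like that of Ref. [3], does not include the radiometer's selection of the candidate.
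- The search is considerably more expensive (Appendix C).
- It does not cover the day-to-day random walk in frequency allowed by the HMM of Ref. [3], which remains the appropriate tool for such signals.

Turning these guarantees into upper limits requires running the method on the O4a data.

## Appendix A: Keplerian orbits

### 1. Derivative bounds

Let $\vartheta$ be the true anomaly, $\varpi$ the argument of periastron and $\varepsilon=e/(1+e)$. Up to an overall sign,

$$g=K_\mathrm b(1-\varepsilon)\big[\cos(\vartheta+\varpi)+e\cos\varpi\big],\qquad\dot\vartheta=\Omega_\mathrm p(1-\varepsilon+\varepsilon\cos\vartheta)^2, \tag{A1}$$

where $\Omega_\mathrm p=(2\pi/P_\mathrm b)(1+e)^{1/2}(1-e)^{-3/2}$. In particular $|g|\le K_\mathrm b$.

Expand $g^{(m)}$ by the chain rule and bound every sine and cosine by one. This is equivalent to replacing each cosine by $\exp\vartheta$ and evaluating at $\vartheta=0$. The result is $|g^{(m)}|\le K_\mathrm b(1-\varepsilon)b_m\Omega_\mathrm p^m$, with

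$$b_1=1,\quad b_2=1+2\varepsilon,\quad b_3=1+8\varepsilon+6\varepsilon^2,\quad b_4=1+22\varepsilon+58\varepsilon^2+24\varepsilon^3. \tag{A2}$$

Comparing coefficients gives $b_2^2\le b_4$ and $b_3^2\le b_2b_4$, so $b_m\le b_4^{m/4}$. Since $(1-\varepsilon)K_\mathrm b/K\le1$, Eq. (3) holds whenever

$$x^4\ge(K_\mathrm b/K)(1-\varepsilon)\,b_4\,(\Omega_\mathrm p/\Omega)^4.$$

This is Eq. (4).

### 2. Population fractions

Let $\Lambda=\ln R(e)-\ln(P_\mathrm b/\mathrm{yr})$, so that $\ln x_\mathrm{orb}\le\Lambda$. The log-uniform distributions give

$$\Pr(\Lambda>\xi)\le\frac1{110.98}\int_{10^{-7}}^{0.95}(\ln R-\xi)_+\,\frac{\mathrm de}e. \tag{A3}$$

The integrand is convex in $\ln e$. Indeed, $4\ln R$ is the logarithm of a polynomial with positive coefficients plus a power series with positive coefficients. The trapezoidal rule in $\ln e$ therefore gives an upper bound. We use these nodes:

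| $e$ | 0.01 | 0.02 | 0.04 | 0.08 | 0.16 | 0.32 | 0.5 | 0.7 | 0.85 | 0.95 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\ln R$ | 0.068 | 0.129 | 0.236 | 0.416 | 0.711 | 1.226 | 1.829 | 2.707 | 3.811 | 5.496 |

Below $e=0.01$ we use $\ln R\le7.3e$. For $\xi=0,\ln2,\ln4$, the integral is at most 4.16, 2.04 and 1.13. These give the last three entries of Eq. (5). For $\xi\le0$, Eq. (A3) also gives

$$\Pr(\Lambda>\xi)\le0.0375+|\xi|/\ln1000. \tag{A4}$$

For the first two entries we use the distribution of $a_\mathrm p$. At frequencies up to 1726 Hz, $K_\mathrm b=K$ requires

$$a_\mathrm p\ge45.4\ \mathrm{ls}\times\frac{P_\mathrm b}{\mathrm{yr}}\sqrt{\frac{1-e}{1+e}}.$$

Because $R\ge\sqrt{(1+e)/(1-e)}$, the sampling interval of $\ln a_\mathrm p$ has length at least $1.5-\Lambda$ whenever $-\ln4\le\Lambda<1.5$. In that range,

$$\ln x_\mathrm{orb}\le\Lambda-\tfrac14U(1.5-\Lambda),$$

where $U$ is uniform on $[0,1]$ and independent of $\Lambda$. For $x=\tfrac14$ or $\tfrac12$, the event $x_\mathrm{orb}>x$ thus implies

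$$\Lambda>\xi(U)=\frac{\ln x+0.375U}{1+U/4}. \tag{A5}$$

The implication is trivial for $\Lambda\ge1.5$, since $\xi(U)<0$. The mean of $\xi(U)$ is $1.5-4(1.5-\ln x)\ln1.25$, which equals $-1.076$ and $-0.458$ in the two cases. Equation (A4) then gives 19.4% and 10.4%.

## Appendix B: Detector response

For a detector at latitude $l$ with orientation angle $\gamma$, define

$$\begin{aligned}\beta_0&=\tfrac9{16}\sin^22\gamma\cos^4l,\\ \beta_1&=\tfrac14\sin^22\gamma\sin^22l+\cos^22\gamma\cos^2l,\\ \beta_2&=\tfrac14\sin^22\gamma\,(1+\sin^2l)^2+\cos^22\gamma\sin^2l.\end{aligned} \tag{B1}$$

Let $q$ be the squared sine of the source declination. Over a sidereal day, the two antenna functions of Ref. [19] are orthogonal, with mean squares

$$A=\tfrac18\beta_2(1+q)^2+\tfrac12\beta_1q(1-q)+\beta_0(1-q)^2,\qquad B=\tfrac12\beta_2q+\tfrac12\beta_1(1-q). \tag{B2}$$

Hanford has $(l,\gamma)=(46.45^\circ,171.8^\circ)$ and Livingston has $(30.56^\circ,243.0^\circ)$. Their average is $(\beta_0,\beta_1,\beta_2)=(0.106,0.419,0.439)$. Hence

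$$A=0.161+0.107q-0.048q^2\ge0.16,\qquad B=0.210+0.010q\ge0.208.$$

The optimal signal-to-noise ratio is

$$\rho^2=\frac{T_\mathrm{data}}{\mathcal D^2}\Big\{\tfrac14(1+\chi^2)^2\big[A(1-s)+Bs\big]+\chi^2\big[As+B(1-s)\big]\Big\}. \tag{B3}$$

Inserting the lower bounds gives $\rho^2\ge\rho_0^2[1+0.3s+(7.2-0.6s)\chi^2]$, which implies Eq. (6).

## Appendix C: Computing resources

For a noise-only candidate at 1726 Hz, the expected workload of the six trackers is at most $9\times10^{16}$ block values of $\mathcal F$, $3.3\times10^{16}$ transitions and $5\times10^{14}$ coherent evaluations. These counts follow from Eqs. (16) and (24) and Sec. V B.

Their conversion to arithmetic operations is only an estimate. We allow 200 operations per block value, computed by fast Fourier transform along $a_1$, 50 per transition, and $10^4$ per coherent evaluation assembled from daily filter outputs. This gives about $2.5\times10^{19}$ operations.

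The cost scales roughly as $\max(f_0,400\ \mathrm{Hz})^2$. For 562 candidates spread uniformly in frequency, the total is about $5\times10^{21}$, of which about $2\times10^{20}$ is spent below 450 Hz. The $1.2\times10^6$ core-hours used in Ref. [3] correspond to $4\times10^{19}$ operations at a nominal $10^{10}$ per core-second.
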